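\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A Short Proof of the Bounds in the Symmetric Subset Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\De}{\Delta(\varepsilon)}
\newcommand{\ffi}{\|f\ast f\|_\infty}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Let $\De$ be the measure of the largest symmetric subset that one can be sure of finding in a subset of $[0,1]$ of measure $\e$. Martin and O'Bryant proved five bounds for this function, chief among them $\De\ge0.591389\e^2$. We give a short, self-contained proof of all five. The lower bound comes from the kernel $e^{-8|x|}$, the Cauchy--Schwarz inequality and one completed square. It needs no Fourier analysis and no numerical computation, and it gives the better constant $\frac{41}{64}=0.640625$. The upper bounds come from a single rounding argument. In a supplement, a sum of two exponentials raises the constant to $0.65$.
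\end{abstract}

\noindent{\bf MSC (2020):} 05D99, 11B83, 26D15.

\tableofcontents

\section{Introduction}

Call a set of real numbers {\em symmetric} if some reflection $x\mapsto c-x$ carries it to itself. How large a symmetric subset must a subset of $[0,1]$ have, if we know only its Lebesgue measure? The largest subset of $A$ preserved by $x\mapsto c-x$ is $A\cap(c-A)$, so the question concerns the quantities
\[
D(A):=\sup_{c\in\R}\lambda\big(A\cap(c-A)\big),\qquad
\De:=\inf\{D(A)\colon A\subseteq[0,1],\ \lambda(A)=\e\},
\]
where $\lambda$ is Lebesgue measure and $0\le\e\le1$.

Our purpose is to give simple proofs of the following two theorems of Martin and O'Bryant \cite[Theorems 1.1 and 1.2]{MO07}. The first is qualitative.

\begin{thm}\label{properties.thm}
We have $|\Delta(x)-\Delta(y)|\le2|x-y|$ for $x,y\in[0,1]$. The ratio $\De/\e^2$ is nondecreasing on $(0,1]$, and so it has a limit as $\e\to0^+$.
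\end{thm}

The second is their main result.

\begin{thm}\label{summary.thm}
Let $0<\e\le1$. Then:
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{enumerate}
\item $\De\ge2\e-1$, with equality if $\e\ge\frac{11}{16}$;
\item $\De\ge0.591389\e^2$;
\item $\De\ge0.5546\e^2+0.088079\e^3$;
\item $\De\le\frac{96}{121}\e^2$ if $\e\le\frac{11}{16}$;
\item $\De\le\pi\e^2/(1+\sqrt{1-\e})^2$.
\end{enumerate}
\end{thm}

Part (i) is proved in Lemma~\ref{lipschitz.lem} and Proposition~\ref{step.prop}, parts (ii) and (iii) in Corollary~\ref{lower.cor}, part (iv) in Proposition~\ref{step.prop}, and part (v) in Proposition~\ref{root.prop}. Theorem~\ref{properties.thm} is Lemma~\ref{lipschitz.lem} together with Corollary~\ref{monotone.cor}. Beyond basic integration theory, we quote only Hoeffding's inequality.

The difficult parts are (ii) and (iii). We deduce both from an inequality for autoconvolutions.

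\begin{thm}\label{convolution.thm}
If $f\ge0$ is integrable and vanishes outside an interval of length~$1$, then $\ffi\ge\frac{41}{64}\|f\|_1^2$.
\end{thm}

Inequalities of this kind have been studied mostly for their application to generalized Sidon sets. (They are usually stated for an interval of length $\frac12$, which doubles the constants below.) The trivial constant is $\frac12$. The value $0.591389$ in \cite{MO07} depends on a piecewise linear kernel with $10^4$ pieces and on rearrangement inequalities. Adapting a method of Yu \cite{Yu}, Martin and O'Bryant \cite{MO09} later obtained $0.631$, which Matolcsi and Vinuesa \cite{MV} improved to $0.6374$. Cloninger and Steinerberger \cite{CS} reached $0.64$ by a large computer search, and their estimate was refined slightly in \cite{IX}. The largest constant we have found in the literature is $0.64685$, which Kim and Pilanci \cite{KP} certify by semidefinite programming.

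The simplest earlier proof that we know of, and the one closest to ours, is the comment following Lemma 3.3 of \cite{MO09}, which gives $0.6254$. We keep its plan, which goes back to Yu: integrate the sum of the autoconvolution and the autocorrelation of $f$ against a positive definite kernel, then bound the first term pointwise and the second in $L^2$. In \cite{MO09} this is done with Fourier series of two different periods. That calls for a compactly supported kernel, and the one used is the autocorrelation of the arcsine density, whose $L^2$ norm is computed numerically from an elliptic integral.

What is new here is to give up compact support and use $e^{-8|x|}$. Matolcsi and Vinuesa \cite[Section 3]{MV} observed that the lower estimate in Yu's method is a quadratic minimization problem, which they solved by computer for the arcsine kernel. For an exponential kernel, the minimizer is Lebesgue measure plus an atom at each endpoint. This measure is well known; it is the weight measure of a segment in \cite[Theorem 2]{Willerton}. With it, the Fourier series and the numerical work both disappear. Weights adapted to the ends of an interval play a related role in recent bounds for ordinary Sidon sets \cite{HZ,COT}.

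In \cite{MO07}, the upper bounds pass through generalized Sidon sets. They use two separate random constructions, together with a product theorem and an explicit family from \cite{MO06}. We keep the underlying examples but perform the random selection only once, for an arbitrary density bounded by $1$. Random selection from a general density is also used by Cilleruelo, Ruzsa and Vinuesa \cite{CRV}.

Section~\ref{questions.section} is not needed for the theorems above. It shows that a second exponential improves $\frac{41}{64}$ to $0.65$.

\section{Lower Bounds for $\De$}

Section~\ref{easy.section} fixes notation and proves the Lipschitz condition. Section~\ref{kernel.section} contains the one fact we need about the kernel, and Section~\ref{main.section} uses it to prove Theorem~\ref{convolution.thm}.

\subsection{Notation and Easy Bounds}\label{easy.section}

Integrals without limits are over $\R$, and $u\ast v(x):=\int u(y)v(x-y)\,dy$. Let $\F$ be the class of measurable functions $\R\to[0,1]$ that vanish outside $[0,1]$. If $A\subseteq[0,1]$ has indicator function $\one_A$, then $\lambda(A\cap(c-A))=\one_A\ast\one_A(c)$ is continuous in $c$, and so
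\begin{equation}\label{D.eq}
D(A)=\|\one_A\ast\one_A\|_\infty.
\end{equation}
For $u,v\in\F$ we have
\begin{equation}\label{stability.eq}
\|u\ast u-v\ast v\|_\infty=\|(u+v)\ast(u-v)\|_\infty\le2\|u-v\|_1.
\end{equation}

\begin{lem}\label{lipschitz.lem}
For $x,y\in[0,1]$ we have $|\Delta(x)-\Delta(y)|\le2|x-y|$. In particular, $\De\ge2\e-1$.
\end{lem}

\begin{proof}
Any $A\subseteq[0,1]$ of measure $x$ can be turned into a set $B\subseteq[0,1]$ of measure $y$ by adding or removing a set of measure $|x-y|$. By \eqref{D.eq} and \eqref{stability.eq}, $\Delta(y)\le D(B)\le D(A)+2|x-y|$. Take the infimum over $A$, and then interchange $x$ and $y$. The last assertion follows because $\Delta(1)=1$.
\end{proof}

\subsection{The Kernel}\label{kernel.section}

Set $I:=[-\frac12,\frac12]$ and $K(x):=e^{-8|x|}$, so that $\int K=\frac14$ and $\int K^2=\frac18$.

\begin{lem}\label{energy.lem}
If $F$ is a real integrable function vanishing outside $I$, then
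\[
\iint K(x-y)F(x)F(y)\,dx\,dy\ge\frac15\Big(\int F\Big)^2.
\]
\end{lem}

\begin{proof}
For finite signed measures $\sigma,\tau$, put $\langle\sigma,\tau\rangle:=\iint K(x-y)\,d\sigma(x)\,d\tau(y)$, and identify $F$ with $F(x)\,dx$. For any $a>0$,
\begin{equation}\label{square.eq}
e^{-a|x-y|}=2a\int k(t-x)k(t-y)\,dt,\qquad\text{where }k(t):=e^{-at}\one_{(0,\infty)}(t).
\end{equation}
Taking $a=8$ gives $\langle\sigma,\sigma\rangle=16\int(k\ast\sigma)^2\ge0$, so the form obeys the Cauchy--Schwarz inequality.

Let $\mu$ be $8$ times Lebesgue measure on $I$, plus a unit mass at each of $\pm\frac12$. Its total mass is $10$. For $x\in I$,
\[
8\int_I K(x-y)\,dy=2-K(x+\tfrac12)-K(x-\tfrac12),
\]
and therefore $\int K(x-y)\,d\mu(y)=2$ throughout $I$. Hence $\langle F,\mu\rangle=2\int F$ and $\langle\mu,\mu\rangle=20$, and Cauchy--Schwarz gives $(2\int F)^2\le20\langle F,F\rangle$.
\end{proof}

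\subsection{The Main Bound}\label{main.section}

The idea is that if the autoconvolution of $f$ is small near the origin, then Lemma~\ref{energy.lem} forces the autocorrelation to be large there. The autocorrelation then has a large $L^2$ norm, and the two functions have the same $L^2$ norm.

\begin{proof}[Proof of Theorem~\ref{convolution.thm}]
We may assume that $f$ vanishes outside $I$, that $\int f=1$, and that $M:=\ffi$ is finite. Set
\[
g:=f\ast f,\qquad h(t):=\int f(y)f(y+t)\,dy.
\]
Both functions are nonnegative, have integral $1$, and vanish outside $[-1,1]$. Both $\int g^2$ and $\int h^2$ expand to $\iiint f(x)f(y)f(z)f(x+y-z)\,dx\,dy\,dz$, so
\begin{equation}\label{L2.eq}
\int h^2=\int g^2\le M\int g=M.
\end{equation}

Apply Lemma~\ref{energy.lem} to $F(x):=f(x)+f(-x)$. Since $\int F=2$ and $K$ is even, it gives
\[
\frac45\le2\iint\big(K(x+y)+K(x-y)\big)f(x)f(y)\,dx\,dy=2\int Kg+2\int Kh.
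\]
As $\int Kg\le M\int K=\frac M4$, we obtain
\begin{equation}\label{Kh.eq}
\int Kh\ge\frac25-\frac M4.
\end{equation}

Finally, let $w:=\frac7{20}+\frac65K$, and note that
\[
\int_{-1}^1w^2\le2\cdot\frac{49}{400}+\frac{21}{25}\cdot\frac14+\frac{36}{25}\cdot\frac18=\frac{127}{200}.
\]
Integrating $h^2\ge2hw-w^2$ over $[-1,1]$ and using \eqref{L2.eq} and \eqref{Kh.eq}, we find that
\begin{equation}\label{finish.eq}
M\ge2\int hw-\int_{-1}^1w^2
\ge\frac7{10}+\frac{12}5\Big(\frac25-\frac M4\Big)-\frac{127}{200}
=\frac{41}{40}-\frac35M.
\end{equation}
Thus $M\ge\frac{41}{64}$.
\end{proof}

\begin{cor}\label{lower.cor}
We have $\De\ge\frac{41}{64}\e^2$ for $0<\e\le1$, and parts (ii) and (iii) of Theorem~\ref{summary.thm} hold.
\end{cor}

\begin{proof}
Theorem~\ref{convolution.thm} with $f=\one_A$ gives the first assertion by \eqref{D.eq}, and (ii) follows. So does (iii) when $\e\le0.9$, since then $0.5546+0.088079\e<0.64$. When $\e>0.9$, the right side of (iii) is less than $0.65$, while $\De\ge2\e-1>0.8$.
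\end{proof}

\section{Upper Bounds for $\De$}

We show that any function in $\F$ may be used in place of a set. Each upper bound then follows from choosing a function.

\subsection{A Probabilistic Construction}

For $p=(p_0,\dots,p_{n-1})\in[0,1]^n$, let $s_p\in\F$ be the step function equal to $p_j$ on $[\frac jn,\frac{j+1}n)$. The function $s_p\ast s_p$ is linear between consecutive multiples of $\frac1n$, and its value at $\frac{k+1}n$ is $\frac1n\sum_{i+j=k}p_ip_j$. Hence
\begin{equation}\label{step.eq}
\|s_p\ast s_p\|_\infty=\frac1n\max_k\sum_{i+j=k}p_ip_j.
\end{equation}
We use Hoeffding's inequality \cite{Hoeffding} in the following form. If $Z$ is a sum of at most $n$ independent random variables with values in $[0,1]$, then $\Pr[\,|Z-{\mathbb E}Z|\ge t\,]\le2e^{-2t^2/n}$ for all $t>0$.

\begin{prop}\label{rounding.prop}
For every $f\in\F$ we have $\Delta(\int f)\le\ffi$.
\end{prop}

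\begin{proof}
Let $p_j$ be the average of $f$ over $[\frac jn,\frac{j+1}n)$, and put $f_n:=s_p$. Then $\int f_n=\int f$ and $f_n\to f$ in $L^1$, so $\|f_n\ast f_n\|_\infty\to\ffi$ by \eqref{stability.eq}.

Let $X_0,\dots,X_{n-1}$ be independent $\{0,1\}$-valued random variables with ${\mathbb E}X_j=p_j$. Consider the $2n$ sums
\[
\sum_jX_j\qquad\text{and}\qquad\sum_{i<j,\ i+j=k}X_iX_j\quad(0\le k\le2n-2).
\]
Each has independent terms, since for fixed $k$ the pairs $\{i,j\}$ are disjoint. The probability that some sum differs from its mean by $n^{2/3}$ or more is therefore at most $4ne^{-2n^{1/3}}$, which is less than $1$ for large $n$. Fix an outcome in which no sum does so, and let $A_n$ be the set with indicator function $s_X$. Then $|\lambda(A_n)-\int f|\le n^{-1/3}$. By \eqref{step.eq}, allowing $\frac1n$ for a possible term with $i=j$,
\[
\Delta\big(\lambda(A_n)\big)\le D(A_n)\le\|f_n\ast f_n\|_\infty+2n^{-1/3}+n^{-1}.
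\]
Now let $n\to\infty$ and use the continuity of $\Delta$ (Lemma~\ref{lipschitz.lem}).
\end{proof}

\subsection{Deriving the Upper Bounds}

\begin{cor}\label{monotone.cor}
The ratio $\De/\e^2$ is nondecreasing on $(0,1]$.
\end{cor}

\begin{proof}
If $\lambda(A)=\e$ and $0<t\le1$, then Proposition~\ref{rounding.prop} with $f=t\one_A$ gives $\Delta(t\e)\le t^2D(A)$. Hence $\Delta(t\e)\le t^2\De$.
\end{proof}

The step function in the next proof is the limiting density of the integer sets behind \cite[Theorem 2(vi)]{MO06}.

\begin{prop}\label{step.prop}
We have $\De=2\e-1$ for $\frac{11}{16}\le\e\le1$, and $\De\le\frac{96}{121}\e^2$ for $0<\e\le\frac{11}{16}$.
\end{prop}

\begin{proof}
Take $p=(1,0,\frac12,1,0,1,1,1)$, so that $\int s_p=\frac{11}{16}$. For $k=0,\dots,14$, the sums $\sum_{i+j=k}p_ip_j$ are
\[
1,\ 0,\ 1,\ 2,\ \tfrac14,\ 3,\ 3,\ 3,\ 3,\ 3,\ 3,\ 2,\ 3,\ 2,\ 1.
\]
Thus $\Delta(\frac{11}{16})\le\frac38$ by \eqref{step.eq} and Proposition~\ref{rounding.prop}. For $\e\ge\frac{11}{16}$, Lemma~\ref{lipschitz.lem} now gives
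\[
2\e-1\le\De\le\tfrac38+2(\e-\tfrac{11}{16})=2\e-1.
\]
For $\e\le\frac{11}{16}$, Corollary~\ref{monotone.cor} gives $\De/\e^2\le\frac38(\frac{16}{11})^2=\frac{96}{121}$.
\end{proof}

For the last bound we follow \cite{MO07} in truncating the function $x^{-1/2}$ of Schinzel and Schmidt \cite{SS}.

\begin{prop}\label{root.prop}
We have $\De\le\pi\e^2/(1+\sqrt{1-\e})^2$ for $0<\e\le1$.
\end{prop}

\begin{proof}
Put $\alpha:=1-\sqrt{1-\e}=\e/(1+\sqrt{1-\e})$. Let $f(x):=\min\{1,\alpha/\sqrt x\}$ on $(0,1]$, and let $f:=0$ elsewhere. Then $\int f=2\alpha-\alpha^2=\e$, and for $x>0$,
\[
f\ast f(x)\le\alpha^2\int_0^x\frac{dy}{\sqrt{y(x-y)}}=\pi\alpha^2.
\]
Apply Proposition~\ref{rounding.prop}.
\end{proof}

This completes the proofs of Theorems~\ref{properties.thm} and~\ref{summary.thm}.

\section{Some Remaining Questions}\label{questions.section}

\subsection{The Choice of Kernel}

Which kernel is best in the argument of Section~\ref{main.section}? We do not know. We chose a single exponential for its simplicity, and the following variation shows that it can be improved upon.

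\begin{prop}\label{two.prop}
The constant $\frac{41}{64}$ in Theorem~\ref{convolution.thm} may be replaced by $0.65$. Consequently $\De\ge0.65\e^2$ for $0<\e\le1$.
\end{prop}

\begin{proof}
Now take $K(x):=e^{-7|x|}+e^{-252|x|}$, so that $\int K=\frac{37}{126}$. By \eqref{square.eq}, the associated form $\langle\cdot,\cdot\rangle$ is again positive semidefinite. Let $\nu$ be the measure on $[0,\infty)$ with an atom $\frac1{42}$ at $0$ and with density $\frac{25}6e^{-42y}$. Its mass is $\frac{31}{252}$. For $x\ge0$ and $a\in\{7,252\}$,
\[
\int_0^\infty e^{-a|x-y|}e^{-42y}\,dy=\frac{2a}{a^2-42^2}\,e^{-42x}-\frac{e^{-ax}}{a-42}.
\]
The two coefficients of $e^{-42x}$ are $-\frac2{245}$ and $\frac2{245}$, which cancel. This leaves
\[
K\ast\nu(x)=\tfrac17e^{-7x}+\tfrac1{252}e^{-252x}=\int_x^\infty K\qquad(x\ge0).
\]
For $x<0$ we have $K\ast\nu(x)\le K\ast\nu(0)\le\int_x^\infty K$.

Let $\mu$ be the sum of Lebesgue measure on $I$ and the images of $\nu$ under $y\mapsto y-\frac12$ and $y\mapsto\frac12-y$. It is a positive measure of mass $\frac{157}{126}$, and for all real $x$,
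\[
K\ast\mu(x)=\int_{x-1/2}^{x+1/2}K+K\ast\nu(\tfrac12+x)+K\ast\nu(\tfrac12-x)\le\tfrac{37}{126},
\]
with equality on $I$. For $F$ as in Lemma~\ref{energy.lem}, we therefore have $\langle F,\mu\rangle=\frac{37}{126}\int F$ and $\langle\mu,\mu\rangle\le\frac{37}{126}\cdot\frac{157}{126}$. So that lemma holds for the new kernel with $\frac{37}{157}$ in place of $\frac15$.

In the notation of Section~\ref{main.section}, it follows that $\int Kg+\int Kh\ge\frac{74}{157}>0.4713$. We also have
\[
\int_{-1}^1K<\tfrac{37}{126}-\tfrac27e^{-7}<0.2934,\qquad
\int K^2=\tfrac17+\tfrac4{259}+\tfrac1{252}<0.1623,
\]
and $\int Kg\le0.2934M$ because $g$ vanishes outside $[-1,1]$. With $w:=\frac13+\frac98K$, the first inequality in \eqref{finish.eq} gives
\[
M\ge\tfrac23+\tfrac94(0.4713-0.2934M)-\big(\tfrac29+\tfrac34\cdot0.2934+\tfrac{81}{64}\cdot0.1623\big).
\]
Hence $1.66015M>1.0794$, and so $M>0.65$.
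\end{proof}

For probability densities on $[-\frac14,\frac14]$, the proposition says that $\ffi\ge1.3$. The corresponding constant in \cite{KP} is $1.2937$.

\subsection{The Function $\De$}

The value of $\lim_{\e\to0^+}\De/\e^2$ remains unknown. It is at least $0.65$. It is less than $0.7515$, as one sees by applying Proposition~\ref{rounding.prop} to a rescaling of the step function reported in \cite{TTT}. One might hope to narrow the gap by sharpening the inequality $\|g\|_2^2\le\|g\|_\infty\|g\|_1$ used in \eqref{L2.eq}. However, Crmari\'c, Kova\v c and Rup\v ci\'c \cite{CKR} have shown that no constant factor can be gained there for general nonnegative $f$.

We also do not know the least $\e$ with $\De=2\e-1$. By Proposition~\ref{rounding.prop}, a single $f\in\F$ with $\int f<\frac{11}{16}$ and $\ffi=2\int f-1$ would improve both (i) and (iv) of Theorem~\ref{summary.thm}.

\end{document}
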